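# Beyond the Moore–Russell bound for unitary approximate representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore and Russell bounded how nearly multiplicative a map from a finite group $G$ to $U(d)$ can be, in terms of $\sqrt{d/D}$, where $D$ is the least degree of a nontrivial irreducible representation of $G$. We improve their inequality, under the same hypotheses, at every ratio $d/D\in(0,1)$. The improvement is explicit for $d/D>1/2$. For mean-zero maps with $d/D\le1-\delta$, the optimal lower bound on the mean squared defect is $4\delta-6\delta^{3/2}+O(\delta^{7/4})$; the previous bound was $\delta+O(\delta^2)$. We also find the optimal constant for the increase of dimension in the mean-square Gowers–Hatami stability theorem. It is $1/4$.

## 1. Results

Let $G$ be a finite group and $D=D(G)$ the least degree of a nontrivial irreducible representation. All representations are unitary, and $\mathbb E$ is the uniform average over $G$.

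For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. On $M_d(\mathbb C)$ put $\tau=\frac1d\operatorname{tr}$. For $f,h:G\to M_d(\mathbb C)$ put
$$\langle f,h\rangle=\mathbb E_x\,\tau(f(x)^*h(x)),\qquad \|f\|_2^2=\langle f,f\rangle,\qquad c(f)=\operatorname{Re}\mathbb E_{x,y}\,\tau\big(f(xy)^*f(x)f(y)\big).$$
The *defect* of $\psi:G\to U(d)$ is
$$\Delta(\psi)=\tfrac1d\,\mathbb E_{x,y}\|\psi(xy)-\psi(x)\psi(y)\|_F^2=2-2c(\psi).$$

### Previous results

The main theorem of Moore and Russell [MR] is
$$\Delta(\psi)\ \ge\ 2\Big(1-\|\mathbb E\psi\|^3-\sqrt{d/D}\Big).\tag{1}$$
They showed that rescaled minors of a representation of degree $D$ attain equality, but these maps are unitary only in expectation. Their unitary-valued examples, built from an irreducible representation of degree $N$, are shown to beat a random map only for $d/N>0.876\ldots$. They conjectured that any positive ratio suffices.

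Gowers and Hatami [GH] proved a stability theorem. If $\psi$ is multiplicative up to a uniform error $\epsilon<1/16$ in the normalized Hilbert–Schmidt norm, then it is $O(\epsilon)$-close to a compression of a representation of dimension $m\le(1-4\epsilon^2)^{-1}d$. De Chiffre, Ozawa and Thom [DOT] extended this to amenable groups and unitarily invariant norms. De la Salle [S, Theorem 1.4] proved a mean-square version, with $m\le(1+16\Delta)d$ and squared distance at most $169\Delta$. Mittal and Roy [MiR] derandomized the associated homomorphism tests.

These results do not sharpen (1), and I know of no earlier improvement of its term $\sqrt{d/D}$.

### New results

For $0<r<1$ let
$$F(r)=\sup\big\{c(\psi)-\|\mathbb E\psi\|^3:\ G\text{ finite},\ d\le rD(G),\ \psi:G\to U(d)\big\}.$$
Thus $F(r)$ is the least number for which
$$\Delta(\psi)\ge2\big(1-\|\mathbb E\psi\|^3-F(r)\big)\qquad\text{whenever }d/D\le r.$$
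Inequality (1) says that $F(r)\le\sqrt r$.

**Theorem 1.**

**(a)** $F(r)<\sqrt r$ for every $r\in(0,1)$.

**(b)** For $1/2<r<1$,
$$F(r)\le\sqrt r\,\Big((1-g(r))^{3/2}+g(r)^{3/2}\Big),\qquad\text{where}\quad g(r)=\frac{(2r-1)(1-r)}{(1+\sqrt{1-r})^2}.$$

**(c)** As $\delta\to0$,
$$F(1-\delta)=1-2\delta+3\delta^{3/2}+O(\delta^{7/4}).$$

**(d)** $F(r)/\sqrt r\to1$ as $r\to0$.

The lower bounds in (c) and (d) are given by maps with $\mathbb E\psi=0$.

For example, if $d/D=0.99$ and $\mathbb E\psi=0$, then (1) gives $\Delta\ge0.0100$, while (b) gives $\Delta\ge0.0326$. By (c), the gain tends to a factor of 4 as $d/D\to1$, and both leading terms of the new bound are optimal. By (d), one cannot replace $\sqrt r$ by $\kappa\sqrt r$ for any fixed $\kappa<1$.

For $r\le1/2$, the gap in (a) comes from a compactness argument, and I do not give a numerical value for it.

The next theorem needs no assumption on $D$.

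**Theorem 2.** There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le1$, let $G$ be a finite group, and let $\psi:G\to U(d)$ have defect $\Delta$. Then there are a representation $\pi:G\to U(m)$ and an isometry $J:\mathbb C^d\to\mathbb C^m$ with
$$d\le m\le\Big(1+\big(\tfrac14+\varepsilon\big)\Delta\Big)d,\qquad \|\psi-J^*\pi J\|_2^2\le C\varepsilon^{-4}\Delta .$$
The constant $1/4$ is optimal.

Part (a) of Theorem 1 rests on a geometric fact. In a representation of nearly minimal degree, the translates of a subspace of proportional dimension and codimension cannot be approximately equi-isoclinic.

**Theorem 3.** For $K\ge1$ and $0<\theta\le1/2$ there is $\varepsilon_0>0$ with the following property. Let $\rho$ be an irreducible representation of a finite group $G$, of degree $N\le KD(G)$. Let $P$ be an orthogonal projection of rank $pN$, where $\theta\le p\le1-\theta$, and put $P_x=\rho(x)P\rho(x)^*$. Then
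$$\mathbb E_x\|PP_xP-pP\|_F^2\ge\varepsilon_0N.$$

Proposition 7 also gives a short proof of the conjecture of Moore and Russell.

## 2. Fourier decomposition

We use the matrix-valued Fourier transform of [MR] and, following [GH], its singular value decomposition.

Schur's lemma gives $\mathbb E\,\rho(x)X\rho(x)^*=(\operatorname{tr}X/N)I$ for an irreducible $\rho$ of degree $N$. It also gives $\mathbb E\,\rho(x)X\sigma(x)^*=0$ for inequivalent irreducibles $\rho,\sigma$.

For $f:G\to M_d(\mathbb C)$ and an irreducible $\rho$ of degree $N_\rho$, define
$$T_f^\rho X=\mathbb E_x\,\rho(x)Xf(x)^*.$$
This operator acts on $N_\rho\times d$ matrices with the Frobenius inner product. Convolution of functions becomes composition of operators. Plancherel's formula gives
$$\langle f,h\rangle=\frac1d\sum_\rho N_\rho\operatorname{tr}\big((T^\rho_h)^*T^\rho_f\big),\qquad c(f)=\frac1d\sum_\rho N_\rho\operatorname{Re}\operatorname{tr}\big((T_f^\rho)^*(T_f^\rho)^2\big).\tag{2}$$
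Consequently
$$\|T_f^\rho\|\le\sqrt{d/N_\rho}\,\|f\|_2,\qquad |c(f)|\le\|f\|_2^2\max_\rho\|T_f^\rho\|.\tag{3}$$

Suppose $f(x)=\Omega_xh(x)\Omega'_x$, with $\Omega_x,\Omega'_x$ Hermitian and $\|h(x)\|\le1$. Then $|\langle u,T_f^\rho v\rangle|\le\mathbb E\,\|u\Omega_x\|_F\|v\Omega'_x\|_F$, so
$$\|T_f^\rho\|\le\|\mathbb E\,\Omega_x^2\|^{1/2}\,\|\mathbb E\,(\Omega_x')^2\|^{1/2}.\tag{4}$$

Now let $\psi$ be unitary-valued. Take a singular value decomposition of each $T_\psi^\rho$. List all the nonzero singular values as $s_i$, with $T_\psi^{\rho_i}v_i=s_iu_i$ and $\|u_i\|_F=\|v_i\|_F=1$. Put
$$N_i=N_{\rho_i},\qquad w_i=\frac{N_is_i^2}{d},\qquad \gamma_i=\operatorname{Re}\langle v_i,u_i\rangle,$$
$$a_i=s_i\sqrt{N_i}\,u_i,\qquad b_i=s_i\sqrt{N_i}\,v_i,\qquad \psi_i(x)=s_i^{-1}a_i^*\rho_i(x)b_i .$$
We call $\psi_i$ a *component* of $\psi$, and $w_i$ its *weight*.

By Schur's lemma, the transform of $\psi_i$ is $X\mapsto s_i\langle v_i,X\rangle u_i$ at $\rho_i$ and zero elsewhere. So the $\psi_i$ are orthogonal, and
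$$\psi=\sum_i\psi_i,\qquad \|\psi_i\|_2^2=\tau(a_i^*a_i)=\tau(b_i^*b_i)=w_i,\qquad \sum_iw_i=1,\qquad c(\psi)=\sum_iw_is_i\gamma_i .\tag{5}$$
Also $s_i\le1$. Schur's lemma further gives
$$\mathbb E\,\rho_i(x)b_ib_j^*\rho_j(x)^*=\delta_{ij}s_i^2I,\tag{6}$$
and the same holds for the $a_i$. Expanding $\mathbb E\psi\psi^*=\mathbb E\psi^*\psi=I$ therefore yields
$$\sum_ia_i^*a_i=\sum_ib_i^*b_i=I.\tag{7}$$
In particular, all the $a_i$ and $b_i$ are contractions.

The trivial representation contributes at most $\|\mathbb E\psi\|^3$ to $c(\psi)$. Writing $\sum'$ for a sum over the components with $\rho_i$ nontrivial, we get
$$c(\psi)-\|\mathbb E\psi\|^3\le{\sum}'w_is_i\gamma_i\le{\sum}'w_is_i,\qquad s_i=\sqrt{w_id/N_i}.\tag{8}$$

Finally, an $N\times d$ contraction $a$ with $N\ge d$ has a polar decomposition $a=J\alpha$, where $J$ is an isometry and $0\le\alpha\le I$. Since $(1-t)^2\le1-t^2$ on $[0,1]$,
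$$\|a-J\|_F^2\le\operatorname{tr}(I_d-a^*a),\qquad \|I_N-J\alpha J^*\|_F^2\le\operatorname{tr}(I_N-aa^*).\tag{9}$$

## 3. The explicit bound

Put $g(p)=0$ for $p\le1/2$. Two subspaces of more than half the ambient dimension must intersect. This stops any one component from carrying all the weight.

**Lemma 4.** If a component of $\psi:G\to U(d)$ belongs to a representation of degree $N>d$, then its weight satisfies $1-w\ge g(d/N)$.

*Proof.* Drop the index $i$ and put $p=d/N$. We may assume $p>1/2$. Let $y=\sqrt{1-p}$.

Take polar decompositions $a=J\alpha$ and $b=L\beta$, and put $C_x=J^*\rho(x)L$. Then $\mathbb EC_x^*C_x=\mathbb EC_xC_x^*=pI$. Write $C_x=|C_x^*|^{1/2}U_x|C_x|^{1/2}$ with $U_x$ unitary. By (5) and Cauchy–Schwarz,
$$ws=\mathbb E\,\tau(\psi(x)^*\alpha C_x\beta)\le\tfrac12\mathbb E\,\tau(\alpha^2|C_x^*|)+\tfrac12\mathbb E\,\tau(\beta^2|C_x|).\tag{10}$$

Let $\Pi_x$ project onto $\ker(I-|C_x|)$. The ranges of $J$ and $\rho(x)L$ meet in dimension at least $2d-N$, so $\Pi_x$ has at least this rank. Put $M=\mathbb E\Pi_x$. Since $\Pi_x\le C_x^*C_x$,
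$$pI-M\ge0,\qquad \tau(pI-M)\le p-\frac{2p-1}p=\frac{y^4}p .$$

For $0\le t\le1$,
$$t\le\frac y2+\frac{t^2}{2y}-\frac{(1-y)^2}{2y}\mathbf 1_{\{t=1\}}.$$
Apply this to $|C_x|$ and average. The result is
$$\mathbb E|C_x|\le\Big(p+\frac{y^3}2\Big)I+\frac{(1-y)^2}{2y}(pI-M).$$
Since $\beta^2\le I$ and $\tau(\beta^2)=w$,
$$\mathbb E\,\tau(\beta^2|C_x|)\le w\Big(p+\frac{y^3}2\Big)+\zeta,\qquad\text{where}\quad \zeta=\frac{y^3(1-y)}{2(1+y)}.$$
The other term in (10) obeys the same bound. Therefore
$$ws\le w\lambda+(1-w)\zeta,\qquad\text{where}\quad \lambda=p+\frac{y^3}{2}+\zeta=\frac{1+y-y^2}{1+y}.$$

Direct expansion gives $\lambda^2=p-g(p)$. As $s^2=pw$, we have $s^2-\lambda^2=g(p)-p(1-w)$. If $s\le\lambda$, the lemma follows at once. Otherwise $s>\lambda\ge p$, and
$$g(p)-p(1-w)\le2s(s-\lambda)\le\frac{2s\zeta}{w}(1-w)=\frac{2p\zeta}s(1-w)\le2\zeta(1-w)\le(1-p)(1-w).$$
Again the lemma follows. ∎

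**Proof of Theorem 1(b).** First we check that $H(p)=\sqrt p\,(1-g(p))^{3/2}$ is increasing on $(0,1)$. This is clear for $p\le1/2$.

For $p>1/2$, write $g=(2p-1)z$, where $z=y^2/(1+y)^2$ and $y=\sqrt{1-p}$. Then $z$ decreases with $p$, and $pz=y(1-y)\frac y{1+y}\le\frac18$. So $g\le\frac18$ and $pg'\le\frac14$. Hence $(H^2)'=(1-g)^2(1-g-3pg')>0$.

Now let $d\le rD$. Among the nontrivial components, choose one of largest weight $1-e$. (If there are none, (8) suffices.) Let its degree be $N$, and put $p=d/N\le r$. Then
$${\sum}'w_is_i\le\min\Big\{\sqrt{r(1-e)},\ \ \sqrt p\,(1-e)^{3/2}+\sqrt r\,e^{3/2}\Big\}.\tag{11}$$

The function $h(t)=(1-t)^{3/2}+t^{3/2}$ decreases on $[0,\frac12]$, and $h(\frac12)=2^{-1/2}$. So if $e\ge g(r)$, the right side of (11) is at most $\sqrt r\,h(g(r))$.

If $e<g(r)$, we use $e\ge g(p)$ from Lemma 4. The right side of (11) is then at most
$$H(p)+\sqrt r\,g(r)^{3/2}\le H(r)+\sqrt r\,g(r)^{3/2}=\sqrt r\,h(g(r)).$$
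In both cases (8) completes the proof. ∎

## 4. A strict improvement at every ratio

When $r\le1/2$, subspaces need not intersect, and a different obstruction is needed.

To prove Theorem 3, we attach a Hermitian operator $Z$ to the orbit of $P$ and count its eigenvalues of modulus greater than $t$. If the theorem fails, the normalized count is at least a constant times $1/t$ at every small scale. A compactness argument shows that this is impossible.

### Proof of Theorem 3

Write $\mathbb E\|PP_xP-pP\|_F^2=\varepsilon N$, and let $W$ be the space of $\rho$. Put
$$A=P-pI,\qquad A_x=P_x-pI,\qquad v=p(1-p).$$
Then $\|A\|\le1$, $\mathbb EA_x=0$ and $\mathbb EA_x^2=vI$. Define
$$Z=\mathbb E\,A_x\otimes\overline{A_x}.$$
This is a Hermitian contraction on $W\otimes\overline W$ that commutes with $G$. Under $W\otimes\overline W\cong\operatorname{End}W$, it becomes the map $\Phi(X)=\mathbb E\,A_xXA_x$.

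For operators on $W\otimes\overline W$ we use
$$(Y,Y')=\tfrac1N\operatorname{tr}(Y^*Y'),\qquad |Y|_2^2=(Y,Y),\qquad |Y|_1=\tfrac1N\operatorname{tr}\sqrt{Y^*Y}.$$
The normalization is $1/N$, although the space has dimension $N^2$. For $t>0$ put
$$Z_{>t}=Z\,\mathbf 1_{\{|Z|>t\}},\qquad \nu(t)=\tfrac1N\operatorname{rank}Z_{>t}.$$

**Step 1: consequences of large multiplicities.** We use the eigenvalue multiplicity argument familiar from [Go].

The covariance operator $X\mapsto\mathbb E\operatorname{tr}(A_xX)A_x$ on $\operatorname{End}W$ is positive and commutes with $G$. It has trace $vN$ and kills the scalars, which are the only invariant vectors. Each of its nonzero eigenvalues $c_j$ therefore has multiplicity at least $D$, and so $c_j\le vN/D\le K$.

With corresponding orthonormal eigenvectors $X_j$, we have $Z=\sum_jc_jX_j\otimes\overline{X_j}$. Hence
$$|Z|_2^2=\tfrac1N\sum_j c_j^2\le K,\qquad \nu(t)\le K/t^2.\tag{12}$$

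Let $e_1=P\otimes I$ and $e_2=I\otimes\overline P$. For $l=1,2$,
$$|e_lZe_l|_2^2=\frac1N\sum_jc_j^2\|PX_jP\|_F^2\le\frac KN\,\mathbb E\|PA_xP\|_F^2=K\varepsilon .\tag{13}$$

Next,
$$\operatorname{tr}(A\Phi(A))=\mathbb E\|P_xAP_x\|_F^2-p^2\|A\|_F^2=(\varepsilon-p^2v)N.$$
Assume from now on that $\varepsilon\le p^2v/2$. Then $\Phi$ has an eigenvalue at most $-p^2/2$. Its multiplicity is at least $D$, because $\Phi(I)=vI$. Therefore
$$|Z_{>t}|_2^2\ge\beta_0:=\frac{\theta^4}{4K}\qquad\text{for }t<\theta^2/2.\tag{14}$$

**Step 2: truncation.** The operator $e_lZ_{>t}e_l$ has rank at most $N\nu(t)$. It differs from $e_lZe_l$ by an operator of norm at most $t$. Compress that decomposition to the support of $e_lZ_{>t}e_l$ and use (13). This gives
$$|e_lZ_{>t}e_l|_2\le t\sqrt{\nu(t)}+\sqrt{K\varepsilon},\qquad |e_lZ_{>t}e_l|_1\le t\nu(t)+\sqrt{K\varepsilon\,\nu(t)},\tag{15}$$
where the second bound follows from the first by Cauchy–Schwarz.

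Since $Z_{>t}$ commutes with $G$,
$$(e_1Z_{>t}e_1,\ I\otimes\overline A)=(Z_{>t},\ P\otimes\overline A)=(Z_{>t},\ \mathbb E\,P_x\otimes\overline{A_x})=(Z_{>t},Z)=|Z_{>t}|_2^2 .$$
Together with (14) and (15), this gives
$$t\nu(t)+\sqrt{K\varepsilon\,\nu(t)}\ge\beta_0\qquad\text{for }t<\theta^2/2.\tag{16}$$

**Step 3: an approximate eigenvector equation.** Let $\mathcal I$ be the space of operators on $W\otimes\overline W$ that commute with $G$. On $\mathcal I$ define
$$\Phi_1Y=\mathbb E\,(A_x\otimes I)Y(A_x\otimes I),\qquad \Phi_2Y=\mathbb E\,(I\otimes\overline{A_x})Y(I\otimes\overline{A_x}),\qquad \mathcal K=\Phi_2\Phi_1.$$
Both $\Phi_l$ are contractions for $|\cdot|_1$ and for $|\cdot|_2$.

For $Y\in\mathcal I$, the average of the $G$-conjugates of $e_lYe_l$ is $(\Phi_l+p^2)Y$, because $\mathbb EA_x=0$. Also
$$\mathcal K-p^4=\Phi_2(\Phi_1+p^2)-p^2(\Phi_2+p^2).$$
So (15) implies
$$|(\mathcal K-p^4)Z_{>t}|_2\le2t\sqrt{\nu(t)}+2\sqrt{K\varepsilon},\qquad |(\mathcal K-p^4)Z_{>t}|_1\le2t\nu(t)+2\sqrt{K\varepsilon\,\nu(t)}.\tag{17}$$

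We claim that $\mathcal K$ has Hilbert–Schmidt norm at most $1+K^2$ on $\mathcal I$. Decompose $\operatorname{End}W$ orthogonally into irreducible subrepresentations $V_j$ on which $\Phi$ acts as a scalar $\lambda_j$. Then
$$\mathcal I=\bigoplus_{i,j}(V_i\otimes\overline{V_j})^G.$$
Each summand has dimension at most one, and $\mathcal K$ acts on it by $\lambda_i\lambda_j$. So the Hilbert–Schmidt norm is at most $\sum_j\lambda_j^2$. Exactly one $V_j$ is trivial, so (12) gives
$$\sum_j\lambda_j^2\le v^2+\|Z\|_F^2/D\le1+K^2,$$
as claimed.

**Step 4: passage to a limit.** Suppose the theorem is false. Take a sequence of examples with $\varepsilon\to0$, and take all limits along a fixed nonprincipal ultrafilter. From now on $p\ge\theta$ denotes the limiting value.

Let $\mathcal H$ be the Hilbert space ultraproduct of the spaces $(\mathcal I,|\cdot|_2)$. The induced operator $\mathcal K$ satisfies $\sum|\mathcal Kh_j|_2^2\le(1+K^2)^2$ for every finite orthonormal family $(h_j)$. It is therefore compact.

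Put $t_n=2^{-n}$. In each example, define for $n\geq1$
$$Z_n=Z\,\mathbf 1_{\{t_n<|Z|\le t_{n-1}\}},\qquad S_n=\operatorname{sgn}Z_n .$$
By (12), these define vectors in $\mathcal H$, which we denote by the same letters. Vectors with different indices $n$ are orthogonal, and $\sum_n|Z_n|_2^2\le K$. Put
$$\nu_n=\lim\nu(t_n),\qquad B_n=t_n\nu_n,\qquad m_n=(S_n,Z_n)=\lim|Z_n|_1.$$

By (16),
$$B_n\ge\beta_0\qquad\text{for all large }n.\tag{18}$$
Counting eigenvalues gives
$$B_n\le\tfrac12B_{n-1}+m_n,\qquad t_n^2\nu_n\le\sum_{j\le n}4^{j-n}|Z_j|_2^2\longrightarrow0\quad(n\to\infty).\tag{19}$$

Let $Y_n=\sum_{j\le n}Z_j$ and $Y_n'=\sum_{j>n}Z_j$, where the second series converges in $\mathcal H$. By (17),
$$|(\mathcal K-p^4)Y_n|_2\le2t_n\sqrt{\nu_n}.$$
Letting $n\to\infty$ and using (19), we see that $\mathcal K-p^4$ kills $\sum_jZ_j$. Hence, for every $n$,
$$p^4Y_n'=\mathcal KY_n'+(\mathcal K-p^4)Y_n.\tag{20}$$

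Let $\kappa_n$ be the norm of $\mathcal K$ restricted to the closed span of $\{Z_j,S_j:j>n\}$. These subspaces decrease to zero and $\mathcal K$ is compact, so $\kappa_n\to0$. Once $\kappa_n\le p^4/2$, equation (20) gives
$$|Y_n'|_2\le4p^{-4}t_n\sqrt{\nu_n}.\tag{21}$$

**Step 5: the contradiction.** Fix an integer $\ell\ge14p^{-4}$, and let $S=S_{n+1}+\dots+S_{n+\ell}$. This vector is represented by operators of norm at most one, and $|S|_2\le|Y_n'|_2/t_{n+\ell}$.

Pair (20) with $S$. The trace-norm estimate in (17), together with (21), gives
$$p^4\sum_{j=n+1}^{n+\ell}m_j\le\kappa_n\frac{|Y_n'|_2^2}{t_{n+\ell}}+2B_n\le\big(16p^{-8}2^\ell\kappa_n+2\big)B_n\le3B_n$$
for all large $n$. Summing the first inequality in (19) then yields
$$\sum_{j=n+1}^{n+\ell}B_j\le B_n+2\sum_{j=n+1}^{n+\ell}m_j\le7p^{-4}B_n.$$

So for every large $n$ there is $j\in(n,n+\ell]$ with $B_j\le B_n/2$. Iterating gives $\liminf B_n=0$, which contradicts (18). ∎

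### Proof of Theorem 1(a)

By (8), $F(r)\le\sqrt r$. Suppose equality holds. Take a sequence of maps with $d\le rD$ and $c(\psi)-\|\mathbb E\psi\|^3\to\sqrt r$.

In each map choose a nontrivial component of largest weight. Denote its data by $\rho,N,s,w,\gamma,a,b$, and put $p=d/N\le r$.

The sums in (8) are at most $\sqrt{rw}$, so $w\to1$. The other components contribute at most $1-w$, so $\sqrt{pw}\,\gamma=s\gamma\to\sqrt r$. Hence $p\to r$ and $\gamma\to1$. In particular, eventually $N\le rD/p\le2D$.

Write $a=J\alpha$. By (9) and the definition of $\gamma$,
$$\|a-J\|_F^2\le(1-w)d=o(d),\qquad \|a-b\|_F^2=2wd(1-\gamma)=o(d).$$
Also $\|s\psi-a^*\rho b\|_2^2=s^2(1-w)\to0$. So the contractions $C_x=J^*\rho(x)J$ satisfy
$$\mathbb E\|C_x-\sqrt p\,\psi(x)\|_F^2=o(d).$$
Since $\psi(x)$ is unitary, the projection $P=JJ^*$ satisfies
$$\mathbb E\|PP_xP-pP\|_F^2=\mathbb E\|C_xC_x^*-pI\|_F^2=o(N).$$
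This contradicts Theorem 3. ∎

## 5. The upper bound in Theorem 1(c)

Part (b) already gives $F(1-\delta)\le1-2\delta+O(\delta^{3/2})$. To get the exact second term, we show that the remainder of a nearly extremal map has small Fourier coefficients.

**Lemma 5.** Let $\psi:G\to U(d)$, and let $\rho$ be irreducible of degree $N$, with $\delta=1-d/N\in(0,\frac12]$. Let $a,b$ be $N\times d$ contractions, let $0\le\kappa\le2$, and put $R=\psi-\kappa\,a^*\rho b$. Suppose that
$$\tau(I-a^*a)\le B\delta,\qquad \tau(I-b^*b)\le B\delta,\qquad \|R\|_2^2\le\delta+B\delta^{3/2}.$$
Then $\|T_R^\sigma\|=O_B(\delta^{3/4})$ for every irreducible $\sigma$ of degree at least $d$.

*Proof.* Take polar decompositions $a=J\alpha$ and $b=L\beta$. Put
$$Q_x=\rho(x)(I-LL^*)\rho(x)^*,\qquad \Omega_x=J^*Q_xJ,\qquad \Omega_x'=L^*\rho(x)^*(I-JJ^*)\rho(x)L.$$
These are positive contractions, and each has mean $\delta I$.

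Since $Q_x\rho(x)b=0$,
$$\|\Omega_x^{1/2}a^*\rho(x)b\|_F=\|Q_x(J\alpha J^*-I)\rho(x)b\|_F\le\|Q_x(I-J\alpha J^*)\|_F.$$
By (9), the mean square of the right side is at most $\delta\operatorname{tr}(I_N-aa^*)=O_B(\delta^2d)$.

On the other hand $\|\Omega^{1/2}\psi\|_2=\sqrt\delta$. So $\|\Omega^{1/2}R\|_2^2\ge\delta-O_B(\delta^{3/2})$. As $(I-\Omega_x)^2\le I-\Omega_x$,
$$\|R-\Omega R\|_2^2\le\|R\|_2^2-\|\Omega^{1/2}R\|_2^2=O_B(\delta^{3/2}).$$

The same argument applied to adjoints bounds $\|R-R\Omega'\|_2^2$. Hence $R'=\Omega R\Omega'$ satisfies $\|R-R'\|_2=O_B(\delta^{3/4})$.

Since $\|R(x)\|\le3$, inequality (4) gives $\|T_{R'}^\sigma\|\le3\delta$. Inequality (3) gives $\|T^\sigma_{R-R'}\|\le\|R-R'\|_2$. Adding these bounds proves the lemma. ∎

Now let $d\le(1-\delta)D$ with $\delta$ small. By (8), we may assume $\sum'w_is_i\ge1-2\delta$. Take $e$ and $p$ as in (11), and put $\delta_1=1-p\ge\delta$.

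The first bound in (11) gives $e\le4\delta$. The second then gives $\delta_1=O(\delta)$ and
$$1-2\delta_1\le1-2\delta\le1-\tfrac12\delta_1-\tfrac32e+O(\delta_1^{3/2}).$$
Thus $e\le\delta_1+O(\delta_1^{3/2})$.

Lemma 5 therefore applies to $\psi$ minus the chosen component, with $\kappa=1/s$. It shows that every other nontrivial component has $s_i=O(\delta^{3/4})$. These components have total weight at most $4\delta$. By Lemma 4 and the monotonicity of $H$,
$${\sum}'w_is_i\le H(1-\delta)+O(\delta^{7/4}).$$

Finally, $g(1-\delta)=\delta-2\delta^{3/2}+O(\delta^2)$, so $H(1-\delta)=1-2\delta+3\delta^{3/2}+O(\delta^2)$. This proves the upper bound in (c).

## 6. Matching examples

Like Moore and Russell, we take polar parts of minors. They use a random subspace, whereas we use special subspaces of Weil representations.

**Lemma 6.** Let $\rho$ be irreducible of degree $N$, let $J:\mathbb C^d\to\mathbb C^N$ be an isometry, and put $p=d/N$. Write $C_x=J^*\rho(x)J=\psi(x)|C_x|$ with $\psi(x)$ unitary. Put $\lambda=\mathbb E\,\tau|C_x|$ and $R=\psi-(\lambda/p)C$. Then
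$$\|R\|_2^2=1-\lambda^2/p,\qquad c(\psi)\ge\lambda^3/p+c(R).$$

*Proof.* We have $\|C\|_2^2=p$ and $\langle\psi,C\rangle=\lambda$. This gives the first identity.

Let $u=J/\sqrt d$, and let $\Pi$ be the projection onto $\mathbb Cu$. The transform of $(\lambda/p)C$ is $\lambda\Pi$ at $\rho$ and zero elsewhere. So $T:=T_\psi^\rho=\lambda\Pi+V$, where $V=T_R^\rho$. Since $\langle u,Tu\rangle=\lambda$, we have $\langle u,Vu\rangle=0$. Expanding,
$$\operatorname{tr}(T^*T^2)=\lambda^3+\lambda\big(\|Vu\|_F^2+\|V^*u\|_F^2+\langle V^*u,Vu\rangle\big)+\operatorname{tr}(V^*V^2).$$
The bracket has nonnegative real part. Now use (2). ∎

### The Weil representation

Let $q$ be an odd prime, let $n\ge2$ be even, and let $G=\mathrm{Sp}_{2n}(\mathbb F_q)$. Write $[\cdot,\cdot]$ for the symplectic form, and fix a nontrivial additive character $\chi$ of $\mathbb F_q$. We use the following standard facts [Ge].

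- On $\mathbb C^{q^n}$ there are unitary Weyl operators $W_u$, for $u\in\mathbb F_q^{2n}$. They satisfy $W_uW_v=\chi([u,v]/2)W_{u+v}$, and $\operatorname{tr}W_u=0$ for $u\ne0$.
- The Weil representation $\mu$ of $G$ satisfies $\mu(x)W_u\mu(x)^*=W_{xu}$.
- Since $n$ is even, $\Sigma=\mu(-1)$ is the parity operator, and $\operatorname{tr}(\Sigma W_u)=1$ for all $u$.
- The $(-1)$-eigenspace of $\Sigma$ carries an irreducible representation $\rho$ of degree $N=(q^n-1)/2$.

By Landazuri and Seitz [LS], $D(G)=N$. Since $\rho(-x)=-\rho(x)$, we can choose the polar parts in Lemma 6 so that $\psi(-x)=-\psi(x)$. Then $\mathbb E\psi=\mathbb ER=0$.

For $v\ne0$, the projection $\frac1q\sum_{t\in\mathbb F_q}W_{tv}$ commutes with $\Sigma$. Let $E_v$ be its restriction to the space of $\rho$. The trace formulas show that its rank is $k_0=(q^{n-1}-1)/2$. Hence
$$q^{-1}-q^{-2}\le k_0/N\le q^{-1}.$$

If $[u,v]\ne0$, the Weyl relations give $E_vE_uE_v=q^{-1}E_v$. For fixed $v$ and uniform $x$, the vector $xv$ is a uniform nonzero vector, so $[xv,v]\ne0$ with probability at least $1-1/q$. Therefore
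$$\mathbb E\operatorname{tr}|E_v\rho(x)E_v|\ge(1-1/q)\,k_0\,q^{-1/2}.\tag{22}$$

### Proof of Theorem 1(d)

Take $JJ^*=E_v$ in Lemma 6. Then $p\le1/q$, and $\lambda\ge(1-1/q)q^{-1/2}$ by (22). So $\|R\|_2^2\le2/q$. By (3), $|c(R)|\le\sqrt p\,\|R\|_2^3$. Thus
$$F(1/q)\ge q^{-1/2}\Big((1-1/q)^3-(2/q)^{3/2}\Big).$$
The function $F$ is nondecreasing, and the least prime $q\ge1/r$ is $(1+o(1))/r$. Together with (1), this proves (d). ∎

### The lower bound in Theorem 1(c)

By Ingham's theorem [I], the interval $[X,X+X^{2/3}]$ contains a prime for all large $X$. So we can choose a prime $q\ge1/\delta$ with $1/q=\delta(1+O(\delta^{1/3}))$.

Put $k=\lceil\delta N\rceil\ge k_0$ and $d=N-k$. Then $p=d/N\le1-\delta$, and $p=1-\delta+O(\delta^2)$.

Choose a projection $E\ge E_v$ of rank $k$, and apply Lemma 6 with $JJ^*=I-E$. The two diagonal blocks of a unitary matrix have the same singular values below $1$, with multiplicity. Hence
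$$\operatorname{tr}|C_x|=d-k+\operatorname{tr}|E\rho(x)E|.$$

The mean of the last term is at most $k\sqrt{k/N}$, by Cauchy–Schwarz and Schur's lemma. It is at least the right side of (22), because compression does not increase the trace norm. So it equals $N(\delta^{3/2}+O(\delta^{11/6}))$. It follows that
$$\lambda=1-\delta+\delta^{3/2}+O(\delta^{11/6}),\qquad \|R\|_2^2=\delta+O(\delta^{3/2}).$$

Lemma 5 applies with $a=b=J$. Together with (3) and $\mathbb ER=0$, it gives $|c(R)|=O(\delta^{7/4})$. By Lemma 6,
$$c(\psi)\ge1-2\delta+3\delta^{3/2}-O(\delta^{7/4}).\tag{23}$$
This completes the proof of Theorem 1. ∎

### Examples in every group

The next statement proves the conjecture of [MR]: for any fixed positive ratio $d/N$ and large $N$, there are unitary maps with small mean and with defect bounded away from 2. It also shows that the leading constant 4 is attained along every sequence of groups with $D\to\infty$.

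**Proposition 7.** Let $G$ have a nontrivial irreducible representation $\rho$ of degree $N$, and let $d\le N$. Then there is $\psi:G\to U(d)$ with
$$c(\psi)\ge(d/N)^2-7/\sqrt N,\qquad \|\mathbb E\psi\|^2\le8/\sqrt N.$$

*Proof.* Let $C_x=J^*\rho(x)J$ for any isometry $J$. Then $\mathbb EC_x=0$, and $c(C)=(d/N)^2$ by (2).

Write $C_x=U_x|C_x|$ with $U_x$ unitary. Independently for each $x$, let $\psi(x)$ be one of the two unitaries
$$U_x\Big(|C_x|\pm i\sqrt{I-|C_x|^2}\Big),$$
with equal probabilities. Its expected value is $C_x$.

The elements $x,y,xy$ are distinct for all but a fraction $3/|G|$ of pairs. So the expected value of $c(\psi)$ is at least $c(C)-6/|G|$. The expected value of $\|\mathbb E\psi\|_F^2$ is at most $d/|G|$. Since $|G|\ge N^2$, some outcome satisfies
$$c(\psi)-\sqrt N\,\|\mathbb E\psi\|_F^2\ge(d/N)^2-7/\sqrt N.$$
Both claims follow, the second because $c(\psi)\le1$. ∎

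## 7. Proof of Theorem 2

Fix $0<\theta\le1/4$. All implied constants in this section are absolute. By (5),
$$\Delta=2\sum_iw_i(1-s_i\gamma_i)\ge2\sum_iw_i(1-s_i)\ge\sum_iw_i(1-s_i^2).\tag{24}$$

Divide all the components, including those at the trivial representation, into three classes:

- *large*, if $s_i^2\ge1-\theta$;
- *small*, if $s_i<\theta^{1/4}$;
- *medium*, otherwise.

Write $\psi=\psi_{\rm l}+\psi_{\rm m}+\psi_{\rm s}$ accordingly. Let $e$ be the total weight of the components that are not large, and let $e_0\le e$ be the total weight of the small ones. By (24), $e\le\Delta/\theta$.

As in [GH], we build the representation from the large components. Let $\pi=\bigoplus\rho_i$ and $S=\bigoplus s_iI_{N_i}$, summed over large $i$, and let $m=\dim\pi$. Stack the corresponding $a_i$ and $b_i$ into $m\times d$ matrices $a$ and $b$. These are contractions by (7). By (5) and (6),
$$\psi_{\rm l}=a^*S^{-1}\pi b,\qquad \mathbb E\,\pi(x)bb^*\pi(x)^*=S^2,\qquad \operatorname{tr}S^2=\operatorname{tr}a^*a=(1-e)d.$$

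**Dimension.** Suppose $m>d$, and put $k=(m-d)/d$. Then
$$k+e=\frac{\operatorname{tr}(I-aa^*)}d=\frac{\operatorname{tr}(I-S^2)}d=\sum_{\rm large}w_i\frac{1-s_i^2}{s_i^2}\le2\Delta.\tag{25}$$

Take polar decompositions $a=J\alpha$ and $b=L\beta$. Put
$$Q_x=\pi(x)(I-LL^*)\pi(x)^*,\qquad \Omega_x=J^*Q_xJ,\qquad f(x)=\Omega_x\psi(x).$$
Since $LL^*\ge bb^*$, we have $\mathbb EQ_x\le I-S^2\le\theta I$.

Both $Q_x$ and $I-JJ^*$ have rank $kd$. Therefore
$$k':=\langle f,\psi\rangle=\tau(\mathbb E\Omega_x)=k-\tfrac1d\operatorname{tr}\big((I-JJ^*)\mathbb EQ_x\big)\in[(1-\theta)k,\ k].$$
Also $\|f\|_2^2\le k'$. We now pair $f$ with each of the three parts of $\psi$.

*Large components.* Since $Q_x\pi(x)b=0$,
$$Q_xJ\psi_{\rm l}(x)=Q_x(J\alpha J^*-S)S^{-1}\pi(x)b.$$
By (9) and (25),
$$\|J\alpha J^*-S\|_F\le\|I-J\alpha J^*\|_F+\|I-S\|_F\le2\sqrt{(k+e)d}.$$
Hence $\|\Omega^{1/2}\psi_{\rm l}\|_2^2\le8\theta(k+e)$, and
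$$|\langle f,\psi_{\rm l}\rangle|\le\sqrt{8\theta k'(k+e)}=O(\theta^{1/2}\Delta).$$

*Medium components.* By (4), $\|T_f^\sigma\|\le\sqrt\theta$ for every irreducible $\sigma$. By (2), $|\langle f,\psi_i\rangle|\le\sqrt\theta\,w_i/s_i$. So, by (25),
$$|\langle f,\psi_{\rm m}\rangle|\le\theta^{1/4}e\le2\theta^{1/4}\Delta.$$

*Small components.* By Cauchy–Schwarz,
$$|\langle f,\psi_{\rm s}\rangle|\le\sqrt{k'e_0}\le(k'+e_0)/2.$$

Adding the three estimates gives $k'\le(k'+e_0)/2+O(\theta^{1/4}\Delta)$. Therefore
$$e\ge e_0\ge k-O(\theta^{1/4}\Delta).$$
Now keep only the large and small components in (24), and use (25):
$$\Delta\ge(1-\theta)(k+e)+2(1-\theta^{1/4})e_0\ge4k-O(\theta^{1/4}\Delta).$$
Taking $\theta$ to be a small absolute multiple of $\varepsilon^4$ gives $k\le(\frac14+\varepsilon)\Delta$.

**Distance.** If $m<d$, enlarge $\pi$ to dimension $d$ by adding trivial summands. Extend $a$ and $b$ by zero rows, and extend $S$ by ones. In all cases we can now write $a=J\alpha$ with $J$ an isometry. By (5) and (9),
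$$\|\psi-\psi_{\rm l}\|_2^2=e,\qquad \tfrac1d\|a-J\|_F^2\le e.$$
By (24),
$$\tfrac1d\|a-b\|_F^2=2\sum_{\rm large}w_i(1-\gamma_i)=O(\Delta),\qquad \tfrac1d\|(S^{-1}-I)b\|_F^2=\sum_{\rm large}w_i(s_i^{-1}-1)^2=O(\Delta).$$
Since $S$ commutes with $\pi$, the triangle inequality gives
$$\|\psi-J^*\pi J\|_2^2=O(\Delta/\theta)=O(\varepsilon^{-4}\Delta).$$

**Optimality.** For small $\delta$, the maps in (23) have mean zero, $d\le(1-\delta)D$ and $0<\Delta\le4\delta$. A representation $\pi$ of dimension $m\le(1+\Delta/4)d$ then has $m<D$, so it is trivial. Consequently $\|\psi-J^*\pi J\|_2^2=2$ for every isometry $J$, although $\Delta\to0$ as $\delta\to0$. ∎
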